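\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Car}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sep}{\mathrm{sep}}

\title{Transformations of Gauss hypergeometric equations\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vid\=unas classified the pull-back transformations between Gauss hypergeometric equations over the complex numbers. We extend the classification to every positive characteristic, with no restriction on the parameters, the degree or the ramification. Apart from an explicit list of starting equations, all transformations are reductions of sixteen complex coverings. Among the new transformations are five infinite families that exist only in characteristics 7 and 13 and are parametrized by Mordell--Weil lattices, one of which is $E_8$. In odd characteristic we also classify two-sided transformations. Finally, we show when identities between terminating series come from pull-backs, over $\CC$ as well.
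\end{abstract}

\section{Introduction}

Identities between Gauss hypergeometric functions, such as
\[
{}_2F_1\!\left(a,b;\tfrac{a+b+1}2;x\right)={}_2F_1\!\left(\tfrac a2,\tfrac b2;\tfrac{a+b+1}2;4x(1-x)\right),
\]
come from substitutions that turn the equation
\begin{equation}\label{hg}
z(1-z)\,y''+\big(C-(A+B+1)z\big)\,y'-AB\,y=0
\end{equation}
into another equation of the same form. This makes sense over any field. Let $k$ be algebraically closed of characteristic $p$, and let $A,B,C\in k$. A \emph{pull-back} consists of a substitution $z=\varphi(x)$ with $\varphi\in k(x)$ and $\varphi'\ne0$, followed by a \emph{twist} $d/dx\mapsto d/dx+g$ with $g\in k(x)$. The twist expresses multiplication of the solutions by a common factor. A \emph{transformation} is a pull-back whose result again has the form (\ref{hg}).

For $k=\CC$ the transformations were classified by Vid\=unas \cite{V1}, who completed the work of Goursat \cite{Go}. There are seven classical coverings and nine hyperbolic ones, listed in Table \ref{finite} below. All other transformations of degree greater than one start from equations solved by powers, logarithms, algebraic functions or elliptic integrals.

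This article gives the classification for all $p>0$. Three things change. Coverings can be wildly ramified. All $p$-th powers are constants of differentiation. And local exponents are read modulo $p$, so that points with different branching orders in one fibre can all become non-singular. For example, in characteristic 7 the function
\begin{equation}\label{example}
\varphi=-\frac{2t^4(t-1)^3}{(t^2+1)(t+2)^6}=1-\frac{(t^4+3t^2-2t+1)^2}{(t^2+1)(t+2)^6}
\end{equation}
pulls back the equation with exponent differences $1/3,1/2,1/6$ to an equation singular only at $t^2=-1$ and $t=\infty$. The point $t=0$ is non-singular because $4/3=-1$.

Suppose that $p$ is odd, and put $\Delta=\{0,1,\infty\}$. Up to twist, equation (\ref{hg}) is determined by its exponent differences $\lambda_0=1-C$, $\lambda_1=C-A-B$, $\lambda_\infty=A-B$, each taken up to sign. We denote it by $E(\lambda_0,\lambda_1,\lambda_\infty)$. The point $i\in\Delta$ is non-singular exactly when $\lambda_i=\pm1$ and the other two differences agree up to sign. A non-singular point is given the \emph{order} 1. The order $n_i$ of a singular point $i$ is the least integer $n\ge2$ with $n\lambda_i=\pm1$, and it is $\infty$ if there is none. Put
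\[
\chi=1-\frac1{n_0}-\frac1{n_1}-\frac1{n_\infty}.
\]

\begin{theorem}\label{main}
Let $p$ be an odd prime. Up to fractional-linear permutations of $\Delta$ on both lines, the transformations of degree greater than one that start from a hypergeometric equation $E$ are the following. The four cases cover all $E$.
\begin{itemize}
\item If $\chi>0$, they are the reductions of the coverings in Table \ref{finite}. In particular, they are tame and have degree at most $24$ (Proposition \ref{hyp}).
\item If $E$ is $E(\lambda,1,\lambda)$ or $E(1/2,1/2,\lambda)$ with $\lambda\notin\FF_p^*$, they are $\varphi=u$ or $\varphi=(u+2+1/u)/4$ respectively, where $u=u_0^{\,n}v^p$ and $u_0$ is one of five explicit functions (Proposition \ref{dih}).
\item If $\chi<0$, the transformed equation can be any hypergeometric equation with two independent rational solutions, and no other. For each of these, the transformations depend on three arbitrary rational functions of $x^p$ (Proposition \ref{sph}).
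\item If the orders are $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, they are the separable reductions of the complex transformations of elliptic integrals, together with one infinite family for $p=7$ and four for $p=13$ (Proposition \ref{ell}).
\end{itemize}
\end{theorem}

For instance, a transformation from $E(1/2,1/3,1/7)$ to $E(1/7,1/7,1/7)$ has degree at most 24 over $\CC$ and for $p\ge17$. For $p=13$ such transformations are parametrized by a union of cosets in the lattice $E_8$, and the number of those of degree at most $D$ grows like $D^4$.

Section \ref{scheme} sets up the classification, and Sections \ref{s:hyp}--\ref{s:ell} treat the four cases. Section \ref{s:two} gives the complete list for $p=2$. The last two sections concern two kinds of identities that are set aside in \cite[Section 2]{V1}. Section \ref{s:both} classifies, for odd $p$, the transformations with a substitution on both sides. Section \ref{s:poly} treats terminating series. Its result holds over $\CC$ too, and it applies Theorem \ref{main} to congruences between truncated hypergeometric series.

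We use the complex classification as an input, and our counting argument adapts that of \cite{V1,V2}. Over $\CC$, Kato \cite{Kato} classified the transformations of ${}_3F_2$, and Tu and Yang \cite{TY} obtained two-sided transformations from Shimura curves. Single hypergeometric equations in characteristic $p$ were studied by Katz \cite{K2} and Ihara \cite{Ih}. Analogues of known transformations for character sums are proved in \cite{Gr,FLRST,HT}; see Remark \ref{sums}. We know of no earlier classification of transformations between the equations (\ref{hg}) in positive characteristic.

\section{Preliminaries}

Through Section \ref{s:ell}, $p$ is an odd prime. Every second order equation then has exactly one twist of the form $y''=ry$, and we identify the equation with $r$. The pull-back is
\[
\varphi^*r=r(\varphi)\,\varphi'^{\,2}-\tfrac12\{\varphi,x\},\qquad
\{\varphi,x\}=\Big(\frac{\varphi''}{\varphi'}\Big)'-\frac12\Big(\frac{\varphi''}{\varphi'}\Big)^2 .
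\]
If $w'+w^2=r$, then $\varphi^*w=w(\varphi)\varphi'-\varphi''/(2\varphi')$ satisfies the same Riccati equation for $\varphi^*r$.

A point is singular if $r$, transformed to a local parameter $t$, has a pole there. It is irregular if the pole has order at least 3. Otherwise $r=(\lambda^2-1)/(4t^2)+O(1/t)$, and $\pm\lambda$ is the exponent difference. The quadratic differentials with at most double poles, all in $\Delta$, are
\begin{equation}\label{Q}
Q(b_0,b_1,b_\infty)\,dz^2=\frac{b_0(1-z)+b_1z-b_\infty z(1-z)}{z^2(1-z)^2}\,dz^2 .
\end{equation}
The equation $E(\lambda_0,\lambda_1,\lambda_\infty)$ has $r=\frac14Q(\lambda_0^2-1,\lambda_1^2-1,\lambda_\infty^2-1)$. So an equation is hypergeometric exactly when it has no irregular point and no singular point outside $\Delta$.

Let $S$ be a point with local parameter $t$, and let $\zeta$ be a local parameter at $\varphi(S)$. Put
\[
e=\ord_S\zeta,\qquad m=1+\ord_S d\zeta .
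\]
Thus $e$ is the branching order. We have $m=e$ if $S$ is tame ($p\nmid e$), and $m>e$ if $S$ is wild.

\begin{lemma}\label{local}
Let $r$ have the exponent difference $\lambda$ at $\varphi(S)$.
\begin{enumerate}
\item If $S$ is tame, $\varphi^*r$ has the exponent difference $e\lambda$ at $S$. For $e=1$, the point $S$ is singular exactly when $\varphi(S)$ is. For $e\ge2$, it is non-singular exactly when $e\lambda=\pm1$.
\item If $S$ is wild, $\varphi^*r$ has the exponent difference $m$ at $S$, and $S$ is non-singular exactly when $m\equiv\pm1\pmod p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the tame case choose a formal parameter with $\zeta=t^e$. Then $\varphi^*r=(e^2\lambda^2-1)/(4t^2)+O(t^{e-2})$. In the wild case $\zeta'/\zeta$ is regular, so only the Schwarzian derivative contributes a pole. Writing $\zeta'=c_0t^{m-1}+c_1t^m+\cdots$, we get
\[
\varphi^*r=\frac{m^2-1}{4t^2}+\frac{(m-1)c_1}{2c_0t}+O(1).
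\]
If $m\equiv-1$, then $c_1=0$, since $t^m$ cannot occur in a derivative.
\end{proof}

To an $N$-differential $\eta=h\,dz^N\neq0$ with $p\nmid N$ we attach the equation
\[
r_\eta=w'+w^2,\qquad w=-\frac{h'}{2Nh}.
\]
It is unchanged when $\eta$ is multiplied by a $p$-th power, and $\varphi^*r_\eta=r_{\varphi^*\eta}$. It is non-singular away from the zeros and poles of $\eta$, and its exponent difference at $S$ is $1+(\ord_S\eta)/N$.

We write $\Car(h\,dz)=(-h^{(p-1)})^{1/p}\,dz$ for the Cartier operator \cite[Section 7]{K1}. It commutes with separable pull-backs and satisfies $\Car(h^p\omega)=h\,\Car\omega$. Its kernel consists of the exact forms, and its fixed points are the forms $du/u$.

We also use two consequences of Grothendieck's specialization theorem \cite[Expos\'e XIII]{SGA}, for coverings of $\PP^1$ branched only above $\Delta$. A tame covering over $k$ is the reduction of a covering in characteristic zero with the same branching orders. A complex covering of degree less than $p$ has a tame reduction with the same branching orders.

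\section{The classification scheme}\label{scheme}

A finite order is either $p-1$ or at most $(p-1)/2$. In particular, the order of a singular point is $2$ or $\infty$ for $p=3$, and $2$, $4$ or $\infty$ for $p=5$.

Let $\varphi$ be a transformation of degree $d$. If $S$ lies above a point of order $n$, we define its \emph{angle} as
\[
\alpha(S)=\frac en+m-e .
\]

\begin{lemma}\label{angles}
We have
\begin{equation}\label{count}
\sum_{S\in\Delta}\alpha(S)+\sum_{S\notin\Delta}\big(\alpha(S)-1\big)=1-d\chi,
\end{equation}
and every term on the left is non-negative. A wild point has $\alpha(S)\ge1$, and it has $\alpha(S)>2$ if it lies above a point of finite order.
\end{lemma}

\begin{proof}
The Hurwitz formula gives $\sum_S(m-1)=2d-2$, also for wild coverings. Hence
\[
\sum_S\big(1-\alpha(S)\big)=\sum_S(1-m)+\sum_Se\Big(1-\frac1n\Big)=2-2d+d(2+\chi),
\]
which is (\ref{count}). At a wild point $m-e\ge1$, and $e\ge p>n$ if $n$ is finite. A tame point outside $\Delta$ is non-singular, so $e\ge n$ by Lemma \ref{local}.
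\end{proof}

If some $n_i$ equals 1, the equation is $E(\lambda,1,\lambda)$ up to permutation, and the other two orders are equal. So the triples of orders with $\chi\le0$ are
\begin{align*}
\chi=0:&\quad (1,\infty,\infty),\ (2,2,\infty),\ (3,3,3),\ (2,4,4),\ (2,3,6);\\
\chi<0:&\quad (1,n,n),\ (2,2,n),\ (2,3,3),\ (2,3,4),\ (2,3,5),\qquad n<\infty .
\end{align*}
The cases of Theorem \ref{main} are therefore exhaustive, and the theorem follows from the next four propositions. All of them are stated up to permutations of $\Delta$.

\section{Classical and hyperbolic transformations}\label{s:hyp}

Consider the following property of a covering $\varphi$ of degree at least 2.
\begin{itemize}
\item[$(*)$] It is tame, it branches only above $\Delta$, and $\varphi(\Delta)\subset\Delta$. For each $i\in\Delta$, all points of $\varphi^{-1}(i)\setminus\Delta$ have the same branching order $\ell_i$, and $\sum1/\ell_i<1$. Here $\ell_i=\infty$ if there is no such point.
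\end{itemize}
Such a covering transforms every equation that has $\lambda_i=1/\ell_i$ for the finite $\ell_i$. By \cite[Sections 3, 4 and 9]{V1} and \cite{V2}, the complex coverings with property $(*)$ are exactly those of Table \ref{finite}. The finite $\ell_i$ are the denominators in the first column. The degree is written as the product of the degrees of indecomposable factors.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Starting equation & Transformed equation & Degree & Primes\\
\hline
$(1/2,\lambda,\mu)$ & $(2\lambda,\mu,\mu)$ & $2$ & $p\ge3$\\
$(1/2,1/4,\lambda)$ & $(\lambda,\lambda,2\lambda)$ & $2\cdot2$ & \\
\hline
$(1/3,1/3,\lambda)$ & $(\lambda,\lambda,\lambda)$ & $3$ & $p\ge5$\\
$(1/2,1/3,\lambda)$ & $(1/2,\lambda,2\lambda)$ & $3$ & \\
$(1/2,1/3,\lambda)$ & $(1/3,\lambda,3\lambda)$ & $4$ & \\
$(1/2,1/3,\lambda)$ & $(\lambda,\lambda,4\lambda)$ & $2\cdot3$ & \\
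$(1/2,1/3,\lambda)$ & $(2\lambda,2\lambda,2\lambda)$ & $2\cdot3$ & \\
\hline
$(1/2,1/3,1/7)$ & $(1/3,1/3,1/7)$ & $8$ & $p\ge11$\\
$(1/2,1/3,1/7)$ & $(1/2,1/7,1/7)$ & $9$ & \\
$(1/2,1/3,1/7)$ & $(1/3,1/7,2/7)$ & $10$ & \\
$(1/2,1/3,1/7)$ & $(1/7,1/7,2/7)$ & $2\cdot9$ & \\
$(1/2,1/3,1/7)$ & $(1/7,1/7,1/7)$ & $3\cdot8$ & \\
$(1/2,1/3,1/8)$ & $(1/3,1/8,1/8)$ & $10$ & \\
$(1/2,1/3,1/8)$ & $(1/4,1/8,1/8)$ & $2\cdot2\cdot3$ & \\
$(1/2,1/3,1/9)$ & $(1/9,1/9,1/9)$ & $3\cdot4$ & \\
$(1/2,1/4,1/5)$ & $(1/4,1/4,1/5)$ & $6$ & \\
\hline
\end{tabular}
\caption{The sixteen complex coverings and their reductions}\label{finite}
\end{table}

\begin{proposition}\label{hyp}
Each covering in Table \ref{finite} reduces to a transformation of the same degree for the primes in the last column. If $\chi>0$, every transformation of degree $d\ge2$ is one of these reductions.
\end{proposition}

\begin{proof}
For the listed primes, all indecomposable factors have degree less than $p$. This gives the first statement.

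Let $\chi>0$. By (\ref{count}), the angles are less than 1 on $\Delta$ and less than 2 elsewhere. So the points of $\Delta$ are tame and lie above $\Delta$, the covering branches only above $\Delta$, and a wild point can only lie above a point of infinite order.

Suppose that some order is infinite. Then $\chi\ge1/6$. The possible orders give $\chi\ge1/4$ for $p=5$ and $\chi\ge1/2$ for $p=3$. Since $d\chi\le1$, we find
\begin{equation}\label{small}
d<p\quad\text{if some order is infinite.}
\end{equation}
Hence $\varphi$ is tame in all cases.

Suppose next that two points outside $\Delta$ have branching orders $e<e'$ and lie above the same point, of order $n$. Then $n\le e<e'<2n$, and $e'\equiv\pm e\pmod p$ by Lemma \ref{local}. As $0<e'-e<n<p$, the sign is minus. Therefore
\[
d\ge e+e'\ge\max(p,5).
\]
By (\ref{small}) the largest order $N$ is finite. Each point of $\Delta$ contributes at least $1/N$ to (\ref{count}), and so does the point with branching order $e'$. Thus $0<d\chi\le1-4/N$.

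If the orders are not $(2,3,N)$, then $\chi\ge1/4-1/N$ and $d\le4$, a contradiction. If they are $(2,3,N)$, then $N\ge7$ and
\[
p\le d\le\frac{6(N-4)}{N-6}.
\]
For $N\ge10$ this gives $p\le9<N$, which is impossible. The orders $7,8,9$ occur only for $p\ge17$, and this leaves $N=7$, $p=17$. There $e=7$ and $e'=10$, so (\ref{count}) gives $d/42\le1-3/7-3/7$. Hence $d\le6$, again a contradiction.

So the numbers $\ell_i$ exist. They satisfy $\ell_i\ge n_i$, and $\varphi$ has property $(*)$. Its lift to characteristic zero has property $(*)$ too, so it is in the table. By Lemma \ref{local}, $\lambda_i=\pm1/\ell_i$ for the finite $\ell_i$.

It remains to check the last column. Tameness excludes the primes that divide a finite $\ell_i$. For the other primes $p\le7$, the starting equations of the last nine rows have orders $(1,1,1)$, $(2,2,n)$ or $(2,3,6)$, so that $\chi\le0$.
\end{proof}

\begin{remark}\label{sums}
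The same count applies to the tame $\ell$-adic local systems of rank two on $\PP^1\setminus\Delta$, whose trace functions are the hypergeometric character sums of \cite{Gr,FLRST}. Suppose that such a system has Zariski dense geometric monodromy in $\PGL_2$, and that its pull-back by a separable $\varphi$ of degree at least 2 is projectively unramified outside $\Delta$. Take for $n_i$ the orders of the projective local monodromies. Then $\chi>0$, since otherwise the group would be virtually abelian. The angles outside $\Delta$ are positive integers, so they equal 1 by (\ref{count}), and the angles on $\Delta$ are less than 1. Hence $\varphi$ has property $(*)$ and is the reduction of one of the sixteen coverings.
\end{remark}

\section{Equations with two singularities and dihedral equations}

Let $\lambda\notin\FF_p^*$; the value $\lambda=0$ is allowed. For the starting equation $E(\lambda,1,\lambda)$ put $u=\varphi$. For $E(1/2,1/2,\lambda)$ define $u$ by $u+2+1/u=4\varphi$.

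\begin{proposition}\label{dih}
The transformations of these two equations are given by $u=u_0^{\,n}v^p$, where $n$ is an integer prime to $p$ and $u_0$ is in the following list. We write $\mu=n\lambda$.
\begin{enumerate}
\item[(a)] $u_0=x$. The transformed equation is $E(\mu,1,\mu)$.
\item[(b)] $p=3$ and $u_0=x(1-x)$. The transformed equation is $E(\mu,\mu,\mu)$.
\item[(c)] $u_0+2+1/u_0=4x$. The transformed equation is $E(1/2,1/2,\mu)$.
\item[(d)] $p=5$ and $u_0+2+1/u_0=4\varphi_0$, where $\varphi_0$ is one of the two cubic coverings in Table \ref{finite}. The transformed equation is $E(\mu,\mu,\mu)$ or $E(1/2,\mu,2\mu)$.
\end{enumerate}
Cases (a) and (b) occur for both starting equations, with any $v\in k(x)^*$. Cases (c) and (d) occur for the second one, with any $v$ of norm $1$ in the quadratic extension $k(x,u_0)$ of $k(x)$.
\end{proposition}

\begin{proof}
Put $q=(du/u)^2=h\,dx^2$. This is $d\varphi^2/\varphi^2$ or $d\varphi^2/(\varphi(\varphi-1))$, so $h\in k(x)$ and $k(x,u)=k(x,\sqrt h)$. The second starting equation pulls back to $E(\lambda,1,\lambda)$ on the $u$-line. In both cases, therefore, the transformed equation is
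\begin{equation}\label{flat}
r_q+\tfrac14\lambda^2h .
\end{equation}

Suppose that it is hypergeometric. The poles of $q$ are at most double. At a double pole, $du/u$ has a residue $j\in\FF_p^*$, and the exponent difference of (\ref{flat}) is $j\lambda\ne\pm1$. A simple pole of $q$ is an unramified point above a singular point. So all poles of $q$ lie in $\Delta$, and $h=Q(j_0^2,j_1^2,j_\infty^2)$ for a non-zero triple $j\in\FF_p^3$. We consider $j$ up to signs, permutations and scaling by $\FF_p^*$.

The numerator in (\ref{Q}), read as a binary quadratic form, has two zeros. If both lie in $\Delta$, then $j=(1,0,1)$ or $(0,0,1)$. A zero outside $\Delta$ has the exponent difference $3/2$ if it is simple and $2$ if it is double. It can be non-singular only for $p=5$ and $p=3$ respectively. For $p=3$ the only further triple is $(1,1,1)$. For $p=5$ the further triples are $(1,1,1)$, $(0,1,2)$ and $(1,1,2)$. The last one is excluded, since its numerator is $(1-2x)^2$.

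The five listed functions $u_0$ realize the five remaining triples. They give transformations by Lemma \ref{local}, because $2=-1$ for $p=3$ and $1/3=-1/2$ for $p=5$. Hence $du/u=n\,du_0/u_0$ for one of them. Then $k(x,u)=k(x,u_0)$ and $u=u_0^{\,n}v^p$ with $v$ in this field. If the field is quadratic over $k(x)$, then $u$ and $u_0$ have norm 1, and so does $v$.

Conversely, each listed $u$ gives a separable $\varphi\in k(x)$. Passing from $u_0$ to $u$ multiplies $q$ by $n^2$, which replaces $\lambda$ by $n\lambda$ in (\ref{flat}).
\end{proof}

\section{Equations with a full set of rational solutions}

Put $K=k(x)$. The constants of $d/dx$ in $K$ form the field $K^p=k(x^p)$. The constants in the separable closure $K^{\sep}$ form a separable closure $\Omega$ of $K^p$, and $K^{\sep}=K\otimes_{K^p}\Omega$.

A \emph{Schwarz map} of $r$ is an element $s\in K^{\sep}$ with $s'\neq0$ and $r=-\frac12\{s,x\}$. Equivalently, it is a quotient of two solutions that are independent over $\Omega$; the solutions are recovered as $s/\sqrt{s'}$ and $1/\sqrt{s'}$. Since $y\mapsto y''-ry$ is $K^p$-linear, an equation with a Schwarz map has a rational one. The group $\PGL_2(\Omega)$ acts transitively on the Schwarz maps. It acts freely, because $s$ has degree $p>2$ over $\Omega$.

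The hypergeometric equations with a Schwarz map are known \cite[Section 6]{K2}, \cite{Ih}. They have $A,B,C\in\FF_p$, and the representatives in $\{1,\dots,p\}$ satisfy $\min(A,B)<C\le\max(A,B)$.

Let the starting equation $E$ have $\chi<0$. Its orders are prime to $p$. So there is a cyclic, dihedral, tetrahedral, octahedral or icosahedral group $G\subset\PGL_2(k)$ of order prime to $p$ whose quotient map $z=\pi_G(s)$ has the branching order $n_i$ above $i\in\Delta$. The next statement takes the place of Klein's theorem \cite{Kl}. Unlike that theorem, it imposes no relation between $G$ and the transformed equation.

\begin{proposition}\label{sph}
A hypergeometric equation $r$ is a pull-back of $E$ if and only if it has a Schwarz map $s_0\in K$. In that case the transformations from $E$ to $r$ are, without repetition, the functions $\varphi=\Pi(s_0)$, where $\Pi$ runs over the rational functions
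\[
\Pi=\pi_G\circ M,\qquad M\in\PGL_2(\Omega),
\]
that have coefficients in $k(x^p)$. Given $c\in k$ and $a_0,a_1,a_2\in k(x^p)$ with $a_0\ne0,1$ and $a_1\ne0$, there is exactly one such function with
\[
\Pi(s)=a_0+a_1(s-c)+a_2(s-c)^2+\cdots,
\]
and every $\Pi$ arises in this way.
\end{proposition}

\begin{proof}
By Lemma \ref{local}, $\pi_G^*E$ has no singular points, so it is $y''=0$. For a separable $\varphi\in K$, choose $s\in K^{\sep}$ with $\pi_G(s)=\varphi$. Then $\varphi^*E=-\frac12\{s,x\}$. Hence $\varphi^*E=r$ exactly when $s$ is a Schwarz map of $r$, that is, when $s=Ms_0$ with $M\in\PGL_2(\Omega)$.

Since the action is free, $\pi_G(Ms_0)$ determines the coset $GM$. So does $\pi_G\circ M$. The Galois groups of $K^{\sep}/K$ and $\Omega/K^p$ coincide. Hence $\pi_G(Ms_0)$ lies in $K$ if and only if $GM$ is Galois invariant, and this holds if and only if $\pi_G\circ M$ has coefficients in $K^p$. The choice $M=1$ always gives a transformation.

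Now let $c,a_0,a_1,a_2$ be given. The fibre $\pi_G^{-1}(a_0)$ is one $G$-orbit in $\PP^1(\Omega)$, and $\pi_G$ is unramified there. So the given 2-jet lifts through $\pi_G$, uniquely up to $G$. A 2-jet at $c$ with non-zero first derivative belongs to exactly one fractional-linear map. We obtain a unique coset $GM$, and it is Galois invariant by uniqueness. Finally, any $\Pi$ has an expansion of the stated kind at all but finitely many $c\in k$.
\end{proof}

\section{Elliptic curves and the exceptional families}\label{s:ell}

Let the orders be $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Over $\CC$, the transformations of $E(1/n_0,1/n_1,1/n_\infty)$ are compositions of a map induced by an endomorphism of an elliptic curve and at most one quadratic transformation \cite[Section 8]{V1}, \cite{V3}. Any separable reduction of one of them is a transformation over $k$.

To describe the others, take a polynomial $f$ from Table \ref{exotic}. Let $\Lambda$ be the group of $k(x)$-points of the elliptic curve
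\[
Y^2=X^3+f(x).
\]
This is a rational elliptic surface. At a zero of $f$ of multiplicity $1$, $2$ or $3$, where $f$ is read as a binary sextic, the fibre has type $\mathrm{II}$, $\mathrm{IV}$ or $\mathrm I_0^*$. By the tables of Oguiso and Shioda \cite{OS}, $\Lambda$ is torsion-free, and with the height pairing of \cite{Sh} it is the lattice shown.

The ring $\ZZ[\zeta_3]$ acts on $\Lambda$. Since $7\equiv13\equiv1\pmod3$, the curve $\EE:Y^2=X^3+1$ over $\FF_p$ is ordinary, and its Frobenius endomorphism $\pi$ lies in $\ZZ[\zeta_3]$. For a non-zero point $P=(X,Y)\in\Lambda$ put
\[
\varphi_P=-X^3/f=1-Y^2/f .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & Transformed equation & $f$ & $\Lambda$ & $\deg\varphi_{P_0}$\\
\hline
$13$ & $(1/6,1/6,1/6)$ & $x(x^2-1)(x-2)(2x-1)$ & $E_8$ & $24$\\
$13$ & $(1/6,1/6,1/3)$ & $x(x-1)(x^2-x+3)$ & $E_6^*$ & $18$\\
$13$ & $(1/6,1/6,1/2)$ & $x(x-1)(2x-1)$ & $D_4^*$ & $9$\\
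$13$ & $(1/3,1/3,1/6)$ & $x^2(x-1)^2(2x-1)$ & $A_2^*\oplus A_2^*$ & $8$\\
$7$ & $(1/6,1/6,1/3)$ & $x(x-1)(2x-1)^2$ & $A_2^*\oplus A_2^*$ & $4$\\
\hline
\end{tabular}
\caption{The exceptional families of transformations of $E(1/3,1/2,1/6)$}\label{exotic}
\end{table}

\begin{proposition}\label{ell}
A transformation of one of these three equations is either a reduction of a complex transformation of $E(1/n_0,1/n_1,1/n_\infty)$, or it starts from $E(1/3,1/2,1/6)$ and belongs to a row of Table \ref{exotic}. In each row there is a point $P_0\in\Lambda$ such that the transformations of that row are exactly the $\varphi_P$ with
\[
P\in nP_0+\pi\Lambda,\qquad n=1,\dots,p-1 .
\]
The function $\varphi_P$ has degree $3\langle P,P\rangle$ and determines $P$ up to a sixth root of unity. In particular, the number of transformations of degree at most $D$ in the row is asymptotic to a positive multiple of $D^{(\operatorname{rank}\Lambda)/2}$.
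\end{proposition}

\begin{proof}
\emph{The exceptional primes.} Let $N\in\{3,4,6\}$ be the largest order. Then $p\ge5$, and $p\ge7$ if $N=6$. The starting equation is $r_{\eta_0}$, where
\[
\eta_0=z^{N/n_0-N}(z-1)^{N/n_1-N}\,dz^N .
\]
The transformed equation is $r_\eta$ with $\eta=\varphi^*\eta_0$, and $\ord_S\eta=N(\alpha(S)-1)$. Write the angles at $0,1,\infty$ as $a_0/N$, $a_1/N$, $a_\infty/N$ with positive integers $a_i$. By (\ref{count}),
\begin{equation}\label{six}
a_0+a_1+a_\infty+\sum_{S\notin\Delta}\ord_S\eta=N,
\end{equation}
where all terms are non-negative.

Suppose that $\eta$ has no zeros. Then $\varphi$ is tame, it branches only above $\Delta$, and every point outside $\Delta$ above $i$ has the branching order $n_i$. Its lift to characteristic zero is a transformation of $E(1/n_0,1/n_1,1/n_\infty)$.

Otherwise $\eta$ has a zero of some order $\epsilon$, with $1\le\epsilon\le N-3$. This point is non-singular, so $1+\epsilon/N=\pm1$ in $k$. As $\epsilon<p$, the prime $p$ divides $2N+\epsilon$. For $N=4$ this number is 9, and for $N=6$ it is $13$, $14$ or $15$. Hence $N=6$, and $(p,\epsilon)=(13,1)$ or $(7,2)$.

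\emph{The differential $\eta$.} Arrange the orders as $(3,2,6)$, so that $\eta_0=dz^6/(z^4(z-1)^3)$. Up to a constant,
\begin{equation}\label{eta}
\eta=\frac{f\,dx^6}{x^6(x-1)^6},\qquad f=x^{a_0}(x-1)^{a_1}g^{\epsilon},
\end{equation}
where $g$ is a polynomial of degree $s\ge1$ with simple roots outside $\Delta$. By (\ref{six}), $a_0+a_1+a_\infty+s\epsilon=6$. So $(a_0,a_1,a_\infty)$ is $(1,1,1)$, $(1,1,2)$, $(1,1,3)$ or $(2,2,1)$ for $p=13$, and $(1,1,2)$ for $p=7$. The transformed equation is $E(a_0/6,a_1/6,a_\infty/6)$.

Since $-\epsilon/12=1$ in $k$, the function $w$ that defines $r_\eta$ is
\[
w=\frac{1-a_0/6}{2x}+\frac{1-a_1/6}{2(x-1)}+\frac{g'}g .
\]
Thus $g$ solves an equation (\ref{hg}) with $C=1-a_0/6$ and $C-A-B=a_1/6$, and its degree lets us take $A=-s$. In the five cases, $(A,B,C)$ is
\[
(-3,8,3),\quad(-2,7,3),\quad(-1,6,3),\quad(-1,10,5),\quad(-1,4,2).
\]
The recurrence for the coefficients shows that $g$ is a multiple of the terminating series ${}_2F_1(A,B;C;x)$. Up to constants this gives $(x+1)(x-2)(2x-1)$, then $x^2-x+3$, and $2x-1$ in the last three cases. So $f$ is as in Table \ref{exotic}. Conversely, every $\varphi$ for which $\varphi^*\eta_0$ is a non-zero multiple of one of these $\eta$ is a transformation.

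Each row occurs. For $p=13$ we have $1/7=-1/6$. The coverings of degrees $24,18,9,8$ in Table \ref{finite} reduce to transformations with the four required triples of angles. For $p=7$ we have $1/4=-1/3$, and we use the second row of Table \ref{finite} with $\lambda=1/6$.

\emph{The coverings.} If $\varphi^*\eta_0$ is a non-zero multiple of (\ref{eta}), then $\varphi^4(\varphi-1)^3f$ is a sixth power in $k(x)$. So $\varphi f$ is a cube and $(1-\varphi)f$ is a square. This means that $\varphi=\varphi_P$ for a point $P\in\Lambda$, unique up to a sixth root of unity. Let $P_0$ be the point that belongs to the covering just exhibited.

Let $\Gamma$ be the curve $\xi^6=f(x)$. The points of $\Lambda$ are the maps $(X/\xi^2,Y/\xi^3):\Gamma\to\EE$ that are equivariant for the sixth roots of unity. For the invariant differential $\omega=3\,dX/Y$ on $\EE$, differentiation gives
\[
P^*\omega=\frac{3fX'-f'X}{Y}\,\frac{dx}{\xi^5},\qquad \varphi_P^*\eta_0=-(P^*\omega)^6 .
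\]
So we must find all $P$ with $P^*\omega\in k^*\cdot P_0^*\omega$.

As $\EE$ is ordinary, a non-zero constant multiple of $\omega$ is fixed by $\Car$, and so are its pull-backs. A constant ratio of two forms fixed by $\Car$ lies in $\FF_p$. The condition is therefore $P^*\omega=n\,P_0^*\omega$ with $1\le n<p$. The map $P\mapsto P^*\omega$ is additive. As in descent by Frobenius \cite{Vo}, its kernel is $\pi\Lambda$. Indeed, a map with zero differential has $p$-th powers as coordinates, so it equals $\pi\circ P'$, and $P'$ is equivariant because $\pi$ is injective on points and commutes with the roots of unity. This gives the stated cosets.

Finally, $\Gamma\to\PP^1_x$ and $\EE\to\PP^1_z$ both have degree 6, so $\varphi_P$ has the same degree as $P:\Gamma\to\EE$. The height of $P$ over $k(\Gamma)$ is twice this degree, and it is also $6\langle P,P\rangle$. The asymptotic formula is a count of lattice points.
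\end{proof}

After a linear change of variable, the function (\ref{example}) belongs to the last row.

\section{Characteristic two}\label{s:two}

For $p=2$ there is no normal form $y''=ry$. Write (\ref{hg}) as $y''+Uy'+Vy=0$, where
\[
U=\frac Cz+\frac{A+B+C+1}{z+1},\qquad V=\frac{\rho}{z^2+z},\qquad\rho=AB .
\]
Since $\varphi''=0$, a pull-back has the coefficients
\begin{equation}\label{two}
\widetilde U=U(\varphi)\varphi',\qquad \widetilde V=V(\varphi)\varphi'^{\,2}+g'+g^2+\widetilde Ug .
\end{equation}

\begin{theorem}
Let $p=2$. Up to twists and permutations of $\Delta$, a transformation of degree $d\ge2$ takes an equation to itself. The complete list is:
\begin{enumerate}
\item $y''=0$, with any separable $\varphi$;
\item $y''+(C/z)\,y'=0$, $C\ne0$, with $\varphi=xv^2$ and $v\in k(x)^*$;
\item $y''+\rho\,y/(z^2+z)=0$, $\rho\ne0$, with $\varphi$ induced on the coordinate $z$ by an endomorphism $\beta\in\ZZ[\zeta_3]$ of odd degree of the elliptic curve $z^2+z=\xi^3$.
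\end{enumerate}
\end{theorem}

\begin{proof}
The form $U\,dz$ is zero or has two or three simple poles. If it has three, it also has a zero. Its pull-back then has at least $d$ zeros, counted with multiplicity, while $\widetilde U\,dx$ has at most one. So this case does not occur.

Suppose that there are two poles. We may assume that $U=C/z$. The form $C\,d\varphi/\varphi$ has an even number of poles, hence two, and we place them at $0$ and $\infty$. Then $d\varphi/\varphi=dx/x$, so $\varphi=xv^2$. The fibre above $z=1$ consists of $d$ unramified points different from $0$ and $\infty$. One of them lies outside $\Delta$. Hence some twist by $g\in k((z+1))$ makes the starting equation non-singular at $z=1$.

If $g$ had a multiple pole, the leading term of $g^2$ in (\ref{two}) could not cancel. So $g$ has at most a simple pole, and its residue $\gamma$ satisfies $\gamma^2=\gamma$ and $\rho=C\gamma$. The twist by $\gamma/(z+1)$ then turns $V$ into $0$. This is case 2, and every $\varphi=xv^2$ preserves that equation.

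Suppose that $U=0$. Then $\widetilde U=0$ and $\widetilde V=\tilde\rho/(x^2+x)$. Since $g'+g^2$ is a square, differentiating (\ref{two}) gives
\begin{equation}\label{cubic}
\tilde\rho\,\frac{dx^3}{(x^2+x)^2}=\rho\,\frac{d\varphi^3}{(\varphi^2+\varphi)^2}.
\end{equation}
This condition is also sufficient. It says that $\widetilde V+V(\varphi)\varphi'^{\,2}=h^2$ for some $h\in k(x)$. The form $h\,dx$ has only simple poles, so $h=\sum h_i/(x-x_i)$. We may take $g=\sum\gamma_i/(x-x_i)$ with $\gamma_i^2+\gamma_i=h_i^2$.

For $\rho=0$ we obtain case 1. For $\rho\ne0$, equation (\ref{cubic}) shows that $(\varphi^2+\varphi)/(x^2+x)$ is a cube. So $\varphi$ lifts to a separable self-map of the curve $z^2+z=\xi^3$ that commutes with $\xi\mapsto\zeta_3\xi$. The centralizer of $\zeta_3$ in the endomorphism ring is $\ZZ[\zeta_3]$. The lift is therefore some $\beta\in\ZZ[\zeta_3]$ of odd degree, followed by a translation by a fixed point of $\zeta_3$, which only permutes $\Delta$. Such a $\beta$ multiplies $dz/\xi^2$ by an element of $\FF_4^*$. So (\ref{cubic}) holds, with $\tilde\rho=\rho$.
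\end{proof}

\section{Two-sided transformations}\label{s:both}

Let $p$ be odd again, and put $L=k((t))$. A \emph{two-sided transformation} between hypergeometric equations $E_1,E_2$ is a pair $z_1,z_2\in L$ with non-zero derivatives such that $z_1^*E_1=z_2^*E_2$. This includes all separable algebraic correspondences, of any genus. The series are not assumed to be algebraically dependent.

\begin{theorem}\label{both}
The pair $z_1,z_2$ is a two-sided transformation if and only if one of the following holds.
\begin{enumerate}
\item The equations have rational Schwarz maps $s_1,s_2$, and $s_1(z_1)=Ms_2(z_2)$ with $M\in\PGL_2(L^p)$.
\item For some $\lambda\notin\FF_p^*$ we have $E_i=u_i^*E(\lambda,1,\lambda)$, where $u_i$ is separable algebraic over $k(z_i)$, and $u_1/u_2$ is a $p$-th power in $L^{\sep}$.
\item There are a hypergeometric equation $E_0$ and transformations $\psi_i$ from $E_0$ to $E_i$, each of degree one or from Table \ref{finite}, with $\psi_1(z_1)=\psi_2(z_2)$.
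\end{enumerate}
In case 2 with $\lambda=0$, the equations that occur are those with exponent differences in $\FF_p$ and no Schwarz map. With $\lambda\ne0$, they are transformed equations of Proposition \ref{dih}.
\end{theorem}

In particular, the hypergeometric equations with exponent differences in $\FF_p$ form exactly two classes under separable algebraic correspondences.

\begin{proof}
Each condition is sufficient; for the second one, use (\ref{flat}).

For necessity we use the $p$-curvature $\Psi$ of $y''=ry$, the matrix that expresses $(y^{(p)},y^{(p+1)})$ through $(y,y')$. We recall its properties from \cite[Section 5]{K1}. It has trace zero, and the dimension of its kernel is that of the space of rational solutions. Its determinant is $-H^p$ with $H$ rational, and the quadratic differential $q=H\,dz^2$ is compatible with separable pull-backs. A solution of $w'+w^2=r$ gives the eigenvalue $w^p+w^{(p-1)}$.

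The differential $q$ is regular at non-singular points. The identity $t^p(d/dt)^p=(t\,d/dt)^p-t\,d/dt$ shows that
\[
H=\frac{(\lambda-\lambda^{1/p})^2}{4t^2}+O(1/t)
\]
at a point with exponent difference $\lambda$. So for a hypergeometric equation $q$ has the form (\ref{Q}). It vanishes exactly when all exponent differences lie in $\FF_p$. Otherwise $\sqrt q$ has a non-zero residue. The differentials $q_1,q_2$ of our two equations satisfy $z_1^*q_1=z_2^*q_2$.

\emph{The case $q_1=q_2=0$.} Both equations have a non-zero rational solution. Since $L=k(z_i)\otimes_{k(z_i^p)}L^p$, their solution spaces have the same dimension. If it is 2, we are in case 1.

If it is 1, we use the logarithmic differential attached to such an equation by Ihara \cite{Ih}; see also \cite{BW}. For a solution $y\ne0$ put $\omega=dz/y^2$, so that $r=r_\omega$. The form $\omega$ is not exact, since otherwise $y\int\omega$ would be a second solution. So $\Car\omega=h\omega$ with $h\ne0$. If $c^{p-1}=h$, then $c^p\omega$ is fixed by $\Car$ and equals $du/u$ with $u$ separable algebraic. Hence $r=u^*E(0,1,0)$.

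For the resulting functions $u_1,u_2$, both $(u_i'/u_i)^{-1/2}$ solve the common equation in $t$. So $du_1/u_1=b^p\,du_2/u_2$ with $b\in L^{\sep}$. Applying $\Car$ gives $b\in\FF_p^*$. After replacing $u_2$ by a power, we are in case 2 with $\lambda=0$.

Now let $q_i\ne0$. We use the classical device of comparing two projective connections. The rational function $I=(r-r_q)/H$ is compatible with pull-backs, so $I_1(z_1)=I_2(z_2)$.

\emph{The case of constant $I$.} Write $I=\kappa^2$ and $\omega=\sqrt q$. Then $w=-H'/(4H)+\kappa\sqrt H$ solves the Riccati equation. Comparing eigenvalues of $\Psi$ gives
\[
\kappa\omega-\Car(\kappa\omega)=\pm\omega .
\]
So $\kappa\ne0$ and $\Car\omega\in k\,\omega$. Moreover $\Car\omega\ne0$, because $\omega$ has a non-zero residue. Hence $2\kappa\omega=\lambda\,du/u$ with $u\in k(z,\sqrt H)$ and $\lambda\in k$. By (\ref{flat}), $r=u^*E(\lambda,1,\lambda)$, and $\lambda\notin\FF_p$ since $q\neq0$.

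If $\sqrt H\notin k(z)$, we may divide $u$ by its conjugate and halve $\lambda$, so that $u$ has norm 1. In both cases $u+1/u$ is rational, and $r$ is a rational pull-back of $E(1/2,1/2,\lambda)$. For the two equations, the forms $du_i/u_i$ have a constant ratio, which lies in $\FF_p^*$. After replacing $u_2$ by a power, we are in case 2.

\emph{The case of non-constant $I$.} By L\"uroth's theorem, $k(z_1)\cap k(z_2)=k(z_0)$ with $z_0=\psi_1(z_1)=\psi_2(z_2)$ non-constant. If $z_0'$ were zero, the $p$-th root of $z_0$ would lie in both fields. So the $\psi_i$ are separable. Written in the variable $z_0$, the common equation has a coefficient $r_0$ that lies in both fields, hence in $k(z_0)$. Thus $E_i=\psi_i^*r_0$. We show that $r_0$ is hypergeometric in a suitable coordinate.

Give a singular point of $r_0$ the weight 2 if all points of its $\psi_1$-fibre are wild, and the weight 1 otherwise. An irregular point has weight 2, since it stays irregular under a tame pull-back. Take a quadratic differential with pole orders bounded by the weights. Its pull-back has at most simple poles, and these are unramified points above singular points, so they lie in $\Delta$. The pull-back is therefore zero. It follows that the weights sum to at most 3.

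It remains to exclude an irregular point. Suppose that $\infty$ is one. There is at most one more singular point, say $0$, and it is not irregular. We have $\deg\psi_1\ge p\ge3$, and $q_1$ has at most two zeros counted with multiplicity. So the differential $q_0$ of $r_0$ has no zeros, and $q_0=c\,z_0^{-j}dz_0^2$ with $j\in\{0,1,2\}$. For $j<2$ the form $\sqrt{q_1}$ would be exact. Hence $j=2$ and $r_{q_0}=E(0,1,0)$. Since $\infty$ is irregular, the function $I_0$ of $r_0$ has a pole there.

Let $S$ lie above $\infty$, so that $p\mid e$. Then $\ord_Sq_1=2(m-1-e)$ is $0$ or $2$. The quadratic differential
\[
(E_1-r_{q_1})\,dz_1^2=I_0(\psi_1)\,q_1
\]
has order at least $-2$ and at most $\ord_Sq_1-e$ at $S$. This forces $\ord_Sq_1=2$, $e=p=3$ and $m=5$, and the differential has a pole at $S$. But $S\notin\Delta$, because (\ref{Q}) has no zeros in $\Delta$. So $E_1$ is non-singular at $S$, and so is $r_{q_1}$ by part 2 of Lemma \ref{local}. This is a contradiction.

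So $r_0$ is hypergeometric. The equations with $\chi\le0$ have $q=0$ or constant $I$. Hence $r_0$ has $\chi>0$, and Proposition \ref{hyp} puts us in case 3.
\end{proof}

\section{Terminating series}\label{s:poly}

Over $\CC$, an identity $F_2(x)=\theta(x)F_1(\varphi(x))$ between hypergeometric functions, with a radical factor $\theta$, comes from a transformation of the equations unless $F_2'/F_2$ is rational \cite[Lemma 2.1]{V1}. The exception includes all terminating series. In characteristic $p$ it includes the truncated series that solve (\ref{hg}), such as the Hasse invariant of the Legendre family.

For polynomials the identity says nothing unless $\theta$ is restricted. We require that $\theta$ have no zero or pole outside $\Delta\cup\varphi^{-1}(\Delta)$, as in the classical formulas.

\begin{theorem}
Let the characteristic be zero or odd. Let $F_1,F_2$ be non-zero polynomial solutions of two equations (\ref{hg}), of degree less than $p$ if $p>0$. Suppose that
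\[
F_2(x)=\theta(x)\,F_1(\varphi(x)),
\]
where $\varphi\in k(x)$ is separable and $\theta$ has no zero or pole outside $\Delta\cup\varphi^{-1}(\Delta)$. If $F_1$ has at least five zeros outside $\Delta\cup\varphi(\Delta)$, then $\varphi$ transforms the first equation into the second. Hence it is listed in \cite{V1} for $k=\CC$, and in Theorem \ref{main} for $p>0$, unless it has degree one. The number five cannot be lowered.
\end{theorem}

\begin{proof}
Write the equations as $y''+U_iy'+V_iy=0$, with normal forms $r_i$. Then $w_i=F_i'/F_i+U_i/2$ satisfies $w_i'+w_i^2=r_i$. Put $w=\varphi^*w_1$ and
\[
\gamma=w_2-w=\frac{\theta'}\theta+\frac{U_2-U_1(\varphi)\varphi'}2+\frac{\varphi''}{2\varphi'} .
\]
Then
\begin{equation}\label{ric}
r_2-\varphi^*r_1=\gamma'+\gamma^2+2\gamma w .
\end{equation}
Let $d=\deg\varphi$. The poles of $\gamma\,dx$ are simple. They lie in $\Delta$, in $\varphi^{-1}(\Delta)$ or at ramification points, so there are at most $3+3d+(2d-2)$ of them. If $\gamma\ne0$, the form therefore has at most $5d-1$ zeros.

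The zeros of $F_2$ outside $\Delta$ are simple, by the differential equation and the bound on the degree. So $\varphi$ is unramified above the five given zeros of $F_1$. At each of the $5d$ points above them, $w$ has a pole, while $\gamma$, $r_2$ and $\varphi^*r_1$ are regular. By (\ref{ric}), $\gamma$ vanishes at all these points. Hence $\gamma=0$ and $r_2=\varphi^*r_1$.

For the last claim, take $F_1=F_2={}_2F_1(-4,B;C;x)$ with general $B,C$, in characteristic $0$ or at least $5$. Its four zeros are permuted by a Klein four-group of fractional-linear maps. This group cannot preserve $\Delta$, since it does not embed in $S_3$. An element $\varphi$ that does not preserve $\Delta$ gives an identity of the stated kind, but it moves the singular points of the equation.
\end{proof}

\end{document}
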